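\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{main}{Main Theorem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ac}{\mathcal{A}}
\newcommand{\kc}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\om}{\omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Linear chain choreographies]{A short proof of the existence of linear chain choreographies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Yu's theorem that $N\ge 3$ equal masses in the plane, moving under Newtonian attraction, admit at least $2^{N-3}+2^{[(N-3)/2]}$ different main simple choreographies. Collisions of the action minimizers are excluded by two explicit deformations: a horizontal stretching, and the freezing of one Levi-Civita coordinate. No collision asymptotics, blow-up or comparison with Keplerian arcs is needed.
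\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

A \emph{simple choreography} is a collision-free periodic solution of the $N$-body problem in which the bodies follow one another along one closed curve, at equal intervals of time. With unit masses at positions $z_0,\dots,z_{N-1}\in\cc$, the equations of motion are
\begin{equation}\label{N body}
\ddot z_j=\sum_{l\ne j}\frac{z_l-z_j}{|z_l-z_j|^3},\qquad j=0,\dots,N-1 .
\end{equation}
The classical example is the rotating regular $N$-gon. The Figure-Eight was found numerically by Moore \cite{Mr93} and established by Chenciner and Montgomery \cite{CM00}. Gerver and Sim\'o then computed many others \cite{CGMS02,Si00}, among them the \emph{linear chains}, whose curves are strings of bubbles along an axis of symmetry. Variational proofs were given for eights with any odd number of bodies by Ferrario and Terracini \cite{FT04}, and for the four-body Super-Eight by Shibayama \cite{Sh14}.

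These proofs minimize the action in a class of loops. Their difficulty is that a collision costs only a finite amount of action. One usually excludes it either by bounding the action of all colliding loops from below, as in \cite{CM00}, or by deforming the minimizer near the collision, as in \cite{Mc02,FT04}. Both methods become harder when the topology of the loop is prescribed.

Chenciner, Gerver, Montgomery and Sim\'o \cite{CGMS02} conjectured that non-circular main choreographies exist for all $N\ge3$, in numbers increasing rapidly with $N$. Yu \cite{Yu17} settled the conjecture with the following theorem, in which $[\cdot]$ is the integer part.

\begin{main}[Yu]
Let $N\ge3$. Equation \eqref{N body} has at least $2^{N-3}+2^{[(N-3)/2]}$ different main simple choreographies.
\end{main}

Two choreographies are regarded as the same if their parametrized curves differ by a similarity of the plane and an affine change of time. The adjective \emph{main} is a descriptive term from \cite{CGMS02}, and we use it as \cite{Yu17} does. It sets aside the solutions derived from a given choreography by going several times around it, possibly with a precession obtained by varying the angular momentum. The main choreographies counted in \cite{Yu17} and here are linear chains. In one period each body moves once from left to right and once back, so no such repetition occurs.

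The purpose of this paper is to give an elementary proof. In \cite{Yu17} the action is minimized under symmetric, topological and monotone constraints, and collisions are excluded in three ways.
\begin{itemize}
\item \textbf{Collinear minimizers} are ruled out by isolating a collision, blowing it up as in \cite{FT04}, and deforming it in several cases.
\item \textbf{Binary collisions} from all directions but one are ruled out by Sundman's estimates, a blow-up, and a comparison with Keplerian arcs which is attributed to Marchal (see \cite{FGN11}).
\item \textbf{The remaining direction} is ruled out by finer asymptotics and a horizontal stretching of the whole loop.
\end{itemize}
Yu later showed \cite{Yu21} that monotonicity follows from minimality and need not be imposed; local deformation lemmas are still used there. Sundman's estimates and blow-up also underlie the recent Marchal-type lemmas of Chen and Yu \cite{CY26}.

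We keep Yu's class of loops, the monotone rearrangement and the idea of stretching \cite{Yu17,Yu21}. The simplification comes from two observations. First, a single stretching inequality, valid whether or not there are collisions, excludes collinear minimizers and bounds the horizontal velocity from below (Lemma \ref{lm speed}). Second, once this bound is known, one explicit deformation removes a binary collision from any path of finite action (Lemma \ref{lm kepler}). We never need the direction of a collision, and the equations of motion appear only after all collisions have been excluded.

We now describe the setting. Put $T=N/2$. We look for solutions of the form $z_j(t)=q(t+j)$, with $q=x+iy$ in
$$
\Lambda:=\{q\in H^1(\rr/N\zz,\cc):\ q(-t)=\overline{q(t)}\ \text{ for all } t\}.
$$
Thus $x$ is even and $y$ is odd. Restriction identifies $\Lambda$ with the space of $H^1$ paths on $[0,T]$ whose two endpoints are real.

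\begin{dfn}[\cite{Yu17}]
For $\om=(\om_1,\dots,\om_{N-1})\in\Omega_N:=\{\pm1\}^{N-1}$, let
$$
\Lambda_\om:=\{q\in\Lambda:\ \om_k\,y(k/2)\ge0\ \text{ for } k=1,\dots,N-1\}.
$$
\end{dfn}

The Main Theorem rests on the following result, which is \cite[Theorem 1.1]{Yu17}.

\begin{thm}\label{thm 1}
For every $\om\in\Omega_N$ there is a smooth $q=x+iy\in\Lambda_\om$ such that $z_j(t)=q(t+j)$ is a collision-free solution of \eqref{N body}, and
\begin{gather}
\om_k\,y(k/2)>0\quad\text{for } k=1,\dots,N-1,\label{signs}\\
\dot x>0\ \text{ on }(0,T),\qquad \dot x(0)=\dot x(T)=0.\label{monotone}
\end{gather}
\end{thm}

\begin{proof}[Proof of the Main Theorem]
Let $q$ be given by Theorem \ref{thm 1}. By \eqref{monotone},
\begin{equation}\label{twice}
x(t)=x(t')\quad\Longleftrightarrow\quad t'\equiv\pm t\pmod N .
\end{equation}
So $q$ has minimal period $N$, and it runs once through the graph of a function and once back through the mirror image of that graph. It is therefore a linear chain, and main in the sense explained above.

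Put $\om^*_k=\om_{N-k}$. Suppose that the loops $q$ and $p$, obtained from $\om$ and $\om'$, give the same choreography. We claim that $\om'\in\{\pm\om,\pm\om^*\}$. This is clear if both sequences are constant, so by symmetry we may assume that $\om'$ is not. The minimal periods agree, and reversing time only reflects $q$. Hence $p(t)=S(q(t_0+t))$ for some $t_0$ and some similarity $S$.

By \eqref{signs}, $\Im p$ vanishes at some $t_1\in(0,T)$. Then $p(t_1)=p(-t_1)$, so $q(t_0+t_1)=q(t_0-t_1)$, and \eqref{twice} gives $t_0\equiv0$ or $t_0\equiv T \pmod N$. In both cases $q(t_0-t)=\overline{q(t_0+t)}$. If $S_0$ is the real-linear part of $S$, it follows that
$$
2i\,\Im p(t)=p(t)-p(-t)=2y(t_0+t)\,S_0(i).
$$
Thus $\Im p(t)$ is a nonzero constant multiple of $y(t)$ or of $y(T+t)=-y(T-t)$. The claim now follows from \eqref{signs}.

It remains to count the orbits in $\Omega_N$ of the group formed by the four maps $\om\mapsto\om,\,-\om,\,\om^*,\,-\om^*$. The first three have $2^{N-1}$, $0$ and $2^{[N/2]}$ fixed points. The last has $2^{[N/2]}$ for odd $N$ and none for even $N$. The number of orbits is the average of these four numbers, which is $2^{N-3}+2^{[(N-3)/2]}$.
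\end{proof}

This count goes back to \cite[Proposition 5.1]{CGMS02}. The braid types of the solutions are studied in \cite{KKS25}.

Section \ref{sec proof} proves Theorem \ref{thm 1}, using one lemma on the Kepler action which is proved in the Appendix. No result from the papers cited is used in the proofs.

\textbf{Notations:} $i=\sqrt{-1}$, and $u\cdot v=\Re(u\bar v)$. The symbol $O(\cdot)$ refers to $\ep\to0^+$. Its constants may depend on the path being deformed, but not on $\ep$ or on time.

\section{Proof of Theorem \ref{thm 1}}\label{sec proof}

For $q\in\Lambda$ and $k=1,\dots,N-1$, define the \emph{chords}
$$
w_k(t)=\xi_k(t)+i\eta_k(t):=q(t+k/2)-q(t-k/2).
$$
Every difference $z_j-z_l$ with $j>l$ is a time translate of $w_{j-l}$, so the collisions are the zeros of the chords. The symmetry of $q$ gives
\begin{equation}\label{chord sym}
w_k(-t)=-\overline{w_k(t)},\qquad w_k(T-t)=\overline{w_{N-k}(t)},\qquad w_k(0)=2i\,y(k/2).
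\end{equation}
The Lagrangian action of the $N$ bodies over one period is $N\ac(q)$, where
$$
\ac(q):=\int_0^T\Big(|\dot q|^2+\sum_{k=1}^{N-1}\frac1{|w_k|}\Big)\,dt\in(0,+\infty].
$$

Since $x$ is even and $N$-periodic, for $t\in(0,T)$ we have
\begin{equation}\label{xi}
\xi_k(t)=\int_{I_k(t)}\dot x(s)\,ds,\qquad
I_k(t):=\big(\,|t-\tfrac k2|,\ \min\{t+\tfrac k2,\,N-t-\tfrac k2\}\,\big).
\end{equation}
Here $I_k(t)$ is a nonempty open subinterval of $(0,T)$. The condition $s\in I_k(t)$ reads $|s-t|<k/2<s+t<N-k/2$. Therefore
\begin{equation}\label{I sym}
s\in I_k(t)\quad\Longleftrightarrow\quad t\in I_k(s).
\end{equation}

\begin{prop}\label{prop exist}
$\ac$ has a minimizer $q$ in $\Lambda_\om$ with $\ac(q)<\infty$ and $\dot x\ge0$ a.e.\ on $(0,T)$.
\end{prop}

\begin{proof}
Take $x(t)=-\cos(\pi t/T)$ and a smooth, odd, $N$-periodic $y$ with $y(k/2)=\om_k$ for all $k$. By \eqref{chord sym} and \eqref{xi} no chord of this loop vanishes, so $\inf_{\Lambda_\om}\ac<\infty$.

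After real translations, a minimizing sequence satisfies $q(0)=0$ and is then bounded in $H^1$. A subsequence converges weakly and uniformly to a loop of $\Lambda_\om$. This loop is a minimizer, by weak lower semicontinuity of the kinetic term and Fatou's lemma.

Finally, replace $x(t)$ by $\int_0^t|\dot x|$ on $[0,T]$ and keep $y$. The kinetic term is unchanged, and by \eqref{xi} no $|w_k|$ decreases. So the new loop is also a minimizer.
\end{proof}

From now on $q$ denotes this minimizer. By \eqref{xi}, every $\xi_k$ is nonnegative on $(0,T)$.

\begin{lm}\label{lm speed}
There is a continuous function $g>0$ on $(0,T)$ such that $\dot x\ge g$ a.e. In particular $\xi_k>0$ on $(0,T)$ for every $k$.
\end{lm}

\begin{proof}
In this proof we drop the index from $w_1,\xi_1,\eta_1,I_1$. Let $h\ge0$ be bounded and measurable, and put $H(t)=\int_{I(t)}h$. For $\ep>0$, the path $q(t)+\ep\int_0^th$, $t\in[0,T]$, belongs to $\Lambda_\om$. By \eqref{xi}, each of its chords is at least as long as the corresponding chord of $q$. We compare the two actions and keep only the gain from the first chord:
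\begin{equation}\label{stretch}
\int_0^T(2\ep\,\dot x h+\ep^2h^2)\,dt\ \ge\ \int_0^T\Big(\frac1{|w|}-\frac1{\sqrt{|w|^2+2\ep\,\xi H+\ep^2H^2}}\Big)\,dt .
\end{equation}
The integrand on the right is nonnegative, and $w\ne0$ a.e.\ because $\ac(q)<\infty$.

\emph{Step 1: $x$ is not constant.} Otherwise $\dot x=\xi=0$. Take $h=1$, divide \eqref{stretch} by $\ep^2$ and let $\ep\to0$. Fatou's lemma gives
$$
\int_0^T\frac{H^2}{|\eta|^3}\,dt\le 2T,
$$
where $H(t)=|I(t)|$ is continuous and positive on $(0,T)$. The function $\eta(t)=y(t+\frac12)-y(t-\frac12)$ is even and has mean zero over a period. So it vanishes at some $t_0\in(0,T)$. As $\eta\in H^1$, we have $|\eta(t)|\le C|t-t_0|^{1/2}$, and the integral diverges. This is a contradiction.

\emph{Step 2: the lower bound.} Let $M=\max|w|$. Divide \eqref{stretch} by $\ep$ and let $\ep\to0$. By Fatou's lemma, and then Fubini's theorem with \eqref{I sym},
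$$
2\int_0^T\dot xh\,ds\ \ge\ \int_0^T\frac{\xi H}{|w|^3}\,dt\ \ge\ \frac1{M^3}\int_0^Th(s)\int_{I(s)}\xi(t)\,dt\,ds .
$$
Since $h\ge0$ is arbitrary,
$$
\dot x(s)\ \ge\ g(s):=\frac1{2M^3}\int_{I(s)}\xi(t)\,dt\qquad\text{for a.e. } s\in(0,T).
$$
The function $g$ is continuous and nonnegative. Suppose that $g(s)=0$, and pick $t\in I(s)$. Then $\xi(t)=0$, so $x$ is constant on $I(t)$, and hence $g=0$ on $I(t)$. By \eqref{I sym}, $I(t)$ is a neighborhood of $s$. Thus the zero set of $g$ is open and closed in $(0,T)$, and $x$ is locally constant on it. By Step 1 this set is empty.
\end{proof}

By Lemma \ref{lm speed} and \eqref{chord sym}, a collision can only occur if $y(k/2)=0$ for some $k$. In that case a body meets its mirror image on the real axis. The relative motion of such a pair contributes to $\ac$ through the Kepler action
$$
\kc(w):=\int_0^\dl\Big(\frac{|\dot w|^2}4+\frac1{|w|}\Big)\,dt,\qquad \dl:=\frac14 .
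$$

\begin{lm}\label{lm kepler}
Let $w\in H^1([0,\dl],\cc)$ satisfy $\kc(w)<\infty$, $w(0)=0$, and $\Re w(t)\ge ct$ on $[0,\dl]$ for some $c>0$. Then for all small $\ep>0$ there is $w^\ep\in H^1([0,\dl],\cc)$ such that
\begin{enumerate}
\item[(a)] $w^\ep(0)=i\ep^2$ and $w^\ep(\dl)=w(\dl)$;
\item[(b)] $w^\ep\to w$ uniformly as $\ep\to0$, and $\|w^\ep-w\|_{L^1}=O(\ep^2)$;
\item[(c)] $\big(\kc(w)-\kc(w^\ep)\big)/\ep^2\to+\infty$ as $\ep\to0$.
\end{enumerate}
\end{lm}

The proof is in the Appendix. We use the lemma by showing that the gain in (c) outweighs the change in all other interactions, which is controlled by (b).

\begin{prop}\label{prop free}
The minimizer $q$ satisfies \eqref{signs}, and none of its chords vanishes.
\end{prop}

\begin{proof}
It suffices to show that $y(k/2)\ne0$ for each $k$. Suppose that $y(m)=0$, where $m=k/2$. Replacing $(q,\om)$ by $(\bar q,-\om)$ if necessary, assume $\om_k=1$. For $t\in[0,\dl]$ put
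$$
w(t):=w_k(t)=q(m+t)-\overline{q(m-t)},\qquad p(t):=q(m+t)+\overline{q(m-t)} .
$$
Then $w(0)=0$ and $\kc(w)<\infty$. Since $[m-\dl,m+\dl]\subset(0,T)$, Lemma \ref{lm speed} gives $\Re w(t)=\int_{m-t}^{m+t}\dot x\ge ct$ with $c>0$. So Lemma \ref{lm kepler} applies. With $d=w^\ep-w$, define
$$
q^\ep(m+t)=q(m+t)+\tfrac12d(t),\qquad q^\ep(m-t)=q(m-t)-\tfrac12\overline{d(t)},\qquad t\in[0,\dl],
$$
and $q^\ep=q$ on the rest of $[0,T]$. By (a) the pieces fit together and $\Im q^\ep(m)=\ep^2/2$. The values at the other half-integers are unchanged, so $q^\ep\in\Lambda_\om$. Let $w_l^\ep$ denote the chords of $q^\ep$.

The deformation replaces $w$ by $w^\ep$ and preserves $p$. By the parallelogram law,
$$
|\dot q(m+t)|^2+|\dot q(m-t)|^2=\tfrac12|\dot w(t)|^2+\tfrac12|\dot p(t)|^2 ,
$$
and likewise for $q^\ep$. For $t\in[0,\dl]$ the chord $w_l(t)$ depends only on $q(l/2\pm t)$. As $\dl=1/4$, the only chord that changes on $[0,\dl]$ is $w_k$. By \eqref{chord sym}, the interval $[T-\dl,T]$ contributes the same amount to the potential term as $[0,\dl]$. Altogether,
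$$
\ac(q^\ep)-\ac(q)=2\big(\kc(w^\ep)-\kc(w)\big)+\sum_{l=1}^{N-1}\int_\dl^{T-\dl}\Big(\frac1{|w^\ep_l|}-\frac1{|w_l|}\Big)\,dt .
$$
On $[\dl,T-\dl]$ all the $|w_l|$ are bounded away from zero, by Lemma \ref{lm speed}. By (b), the same holds for the $|w_l^\ep|$, uniformly for small $\ep$. The last sum is therefore $O(\|d\|_{L^1})=O(\ep^2)$. Now (c) gives $\ac(q^\ep)<\ac(q)$ for small $\ep$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 1}]
By Proposition \ref{prop free}, $q$ is an interior point of $\Lambda_\om$ in $\Lambda$, and $\ac$ is differentiable at $q$. Hence for all $\phi\in\Lambda$,
$$
0=d\ac(q)\phi=\int_0^N(\dot q\cdot\dot\phi+F\cdot\phi)\,dt,\qquad F(t):=\sum_{k=1}^{N-1}\frac{q(t+k)-q(t)}{|q(t+k)-q(t)|^3}.
$$
Since $F(-t)=\overline{F(t)}$, the integrand is odd when $\phi\in i\Lambda$, so the integral vanishes for these $\phi$ as well. As $\Lambda+i\Lambda=H^1(\rr/N\zz,\cc)$, we get $\ddot q=F$ weakly. Thus $q$ is smooth and $z_j(t)=q(t+j)$ solves \eqref{N body}. Finally, $\dot x\ge g>0$ on $(0,T)$ by Lemma \ref{lm speed}, and $\dot x(0)=\dot x(T)=0$ because $x$ is even and $2T$-periodic.
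\end{proof}

\section{Appendix}

We prove Lemma \ref{lm kepler}. The square root coordinates and the time element $dt/|w|$ are those of Levi-Civita \cite{LC20}. They have been applied before to colliding minimizers, for example by Soave and Terracini \cite{ST12}. Here they serve only to write down a competitor. We hold one coordinate fixed for a short time, and then reparametrize so that $dt/|w|$ is preserved up to a constant factor.

\begin{proof}[Proof of Lemma \ref{lm kepler}]
Since $\Re w>0$ on $(0,\dl]$, we can write
$$
w=i(a-ib)^2=2ab+i(a^2-b^2).
$$
Here $a$ and $b$ are continuous on $[0,\dl]$, vanish at $0$, and are positive and locally $H^1$ on $(0,\dl]$. With $r=|w|=a^2+b^2$,
\begin{equation}\label{K ab}
\kc(w)=\int_0^\dl\Big(r\dot a^2+r\dot b^2+\frac1r\Big)\,dt .
\end{equation}
For $0<\ep<a(\dl)$, let $t_\ep$ be the first time at which $a=\ep$. The hypothesis on $\Re w$ gives $ct_\ep\le2\ep\max b$. Since $1/r$ is integrable,
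\begin{equation}\label{t ep}
t_\ep=O(\ep),\qquad \tau_\ep:=\int_0^{t_\ep}\frac{dt}r\longrightarrow0 .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{gain}
\int_0^{t_\ep}r\dot a^2\,dt\ \ge\ \frac1{\tau_\ep}\Big(\int_0^{t_\ep}|\dot a|\,dt\Big)^2\ \ge\ \frac{\ep^2}{\tau_\ep}.
\end{equation}

\emph{The deformation.} Let $v=i(\ep-ib)^2$ on $[0,t_\ep]$ and $v=w$ on $[t_\ep,\dl]$. The function $\lambda=|v|/r$ is continuous on $(0,\dl]$. It satisfies $0\le\lambda-1\le\ep^2/r$ on $(0,t_\ep]$ and equals $1$ afterwards. Put
$$
\sigma:=\frac1\dl\int_0^\dl(\lambda-1)\,dt,\qquad \varphi(t):=\frac1{1+\sigma}\int_0^t\lambda(u)\,du .
$$
Then $0\le\sigma\le\ep^2\tau_\ep/\dl=O(\ep^2)$. The map $\varphi$ is an increasing homeomorphism of $[0,\dl]$ and a $C^1$ diffeomorphism of $(0,\dl]$. Moreover
\begin{equation}\label{shift}
|\varphi(t)-t|=\frac1{1+\sigma}\Big|\int_0^t(\lambda-1)\,du-\sigma t\Big|\le\sigma\dl,
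\end{equation}
because both terms of the difference lie in $[0,\sigma\dl]$. We define $w^\ep:=v\circ\varphi^{-1}$. This path is continuous, is locally $H^1$ on $(0,\dl]$, and satisfies (a).

\emph{Proof of} (c). We have $\lambda/|v|=1/r$. Also $|\dot v|^2/(4\lambda)$ equals $r\dot b^2$ on $(0,t_\ep)$ and $r\dot a^2+r\dot b^2$ on $(t_\ep,\dl)$. The substitution $s=\varphi(t)$, followed by \eqref{K ab} and \eqref{gain}, gives
\begin{align*}
\kc(w^\ep)&=\int_0^\dl\Big((1+\sigma)\frac{|\dot v|^2}{4\lambda}+\frac1{1+\sigma}\,\frac{\lambda}{|v|}\Big)\,dt\\
&\le(1+\sigma)\Big(\kc(w)-\int_0^{t_\ep}r\dot a^2\,dt\Big)\ \le\ \kc(w)+\sigma\kc(w)-\frac{\ep^2}{\tau_\ep}.
\end{align*}
In particular $w^\ep\in H^1([0,\dl],\cc)$. Since $\sigma=O(\ep^2)$ and $\tau_\ep\to0$, (c) follows.

\emph{Proof of} (b). Extend $\dot w$ by zero outside $[0,\dl]$. By \eqref{shift}, for $s\in[0,\dl]$,
$$
|w^\ep(s)-w(s)|\le\big|(v-w)(\varphi^{-1}(s))\big|+\int_{s-\sigma\dl}^{s+\sigma\dl}|\dot w(u)|\,du .
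$$
On $[0,t_\ep]$ we have $|v-w|=(\ep-a)\,|\ep+a-2ib|=O(\ep)$, and elsewhere $v=w$. So the first term is uniformly $O(\ep)$ and vanishes for $s\ge t_\ep+\sigma\dl$. By \eqref{t ep} its integral is $O(\ep^2)$. The second term tends to zero uniformly, and its integral is at most $2\sigma\dl\|\dot w\|_{L^1}=O(\ep^2)$.
\end{proof}

\begin{rem}
If $w$ leaves the origin along the negative imaginary axis, then $a\equiv0$ and nothing is gained by freezing $a$. This is the exceptional direction in \cite{Yu17}, where it is noted that Gordon's theorem \cite{Go77} obstructs a local deformation. Proving Lemma \ref{lm speed} before studying binary collisions is what makes a separate treatment of this case unnecessary.
\end{rem}

\end{document}
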